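\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{re}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\numberwithin{equation}{section}

\title[A short proof of the effective Whitney theorem]
{A short proof of the effective Whitney theorem for complex polynomial
mappings of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14R99, 14H50, 58K05}

\begin{document}

\begin{abstract}
Farnik, Jelonek and Ruas described the critical curve and the discriminant
of a general polynomial mapping $F=(f,g):\C^2\to\C^2$ with $\deg f=d_1$ and
$\deg g=d_2$. We give a short, self-contained proof of their theorem for all
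$d_1,d_2$. The numbers of cusps and nodes are read off from the divisors of
two differentials on the critical curve, $dg$ and $dg/Q_u(f,g)$, where
$Q(u,v)=0$ is the equation of the discriminant. The delta invariant at
infinity, from which the original proof derives the number of nodes, becomes
a consequence. We also recover the bound for the generalized cusps of an
arbitrary mapping.
\end{abstract}

\maketitle

\section{Introduction}

\noindent By a theorem of Whitney \cite{wh}, a smooth mapping of the plane
can be perturbed so that all its critical points are folds or simple cusps.
For finitely determined holomorphic germs, Gaffney and Mond \cite{gm1,gm2}
found how many cusps and nodes such a perturbation creates. The global
problem for complex polynomial mappings was solved by Farnik, Jelonek and
Ruas \cite{fjr1}. Our purpose is to give a simpler proof of their theorem,
which we now state.

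Fix integers $d_1\ge d_2\ge1$ and put
$$D=d_1+d_2-2,\qquad e=\gcd(d_1,d_2).$$
Let $\Omega$ be the vector space of polynomial mappings
$F=(f,g):\C^2\to\C^2$ with $\deg f\le d_1$ and $\deg g\le d_2$. A property
holds for a \emph{general} $F$ if it holds on a non-empty Zariski open subset
of $\Omega$. We write $C=C(F)$ for the set of critical points and
$\Delta=F(C)$ for the discriminant. If $d_1=1$, the mappings are affine,
there is nothing to count, and \eqref{cusps} and \eqref{nodes} below both
give $0$. We therefore assume $d_1\ge2$.

Let $F$ be general. Then $F$ has only folds and simple cusps
(Section \ref{secGM}). The curve $C$ is smooth and connected, of genus
$\frac12(D-1)(D-2)$ with $D$ punctures, and it carries
\begin{equation}\label{cusps}
c(F)=d_1^2+d_2^2+3d_1d_2-6d_1-6d_2+7
\end{equation}
simple cusps of $F$ (Section \ref{secCC}). The mapping $C\to\Delta$ is
birational, and the singularities of $\Delta$ are $c(F)$ ordinary cusps and
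\begin{equation}\label{nodes}
n(F)=\tfrac12\left[(d_1d_2-4)(D^2-2)-(e-5)D-6\right]
\end{equation}
nodes. For $d_1=d_2$ the projective closure of $\Delta$ meets the line at
infinity in $D$ smooth points, with contact of order $d_1$ at each. For
$d_1>d_2$ it meets this line in a single point $P$, where it has $D$ branches
and delta invariant
\begin{equation}\label{delta}
\delta_P=\tfrac12d_1(d_1-d_2)D^2+\tfrac12(-2d_1+d_2+e)D
\end{equation}
(Section \ref{secD}). Lastly, for every $F\in\Omega$ the sum of the indices
of its generalized cusps is at most the number \eqref{cusps}
(Section \ref{secGC}).

The proof in \cite{fjr1} has three parts. The types of singularities are
found using Thom--Boardman strata and codimension computations for pairs and
triples of points. The cusps are counted by B\'ezout's theorem, after five
lemmas on general position. The nodes are obtained from \eqref{delta}, which
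in turn requires the Puiseux exponents of the branches at $P$, Milnor's
formula for their delta invariants, and their pairwise intersection numbers.
The later paper \cite{fjr2} replaces the first part by an appeal to Mather's
theorem on generic projections \cite{ma}, applied to linear perturbations as
in Ichiki \cite{ich}. It keeps the five lemmas, and it again gets the nodes
from the genus formula for the closure of $\Delta$. Related problems with
prescribed Newton polytopes are treated by toric and tropical methods in
\cite{er,evy}.

We count both cusps and nodes on the smooth curve $\overline C$, using the
fact that a meromorphic differential on it has degree $D(D-3)$. All we need
at infinity is two terms of one Laurent series at each puncture
(Lemma \ref{infty}). In particular we never analyze the singular point $P$,
and we need no transversality between auxiliary curves. The types of
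singularities come from a single differentiation, with no jet spaces and no
separate treatment of low degrees. Only textbook facts are quoted.

Several ideas are borrowed. The argument for Theorem \ref{types}, in which a
subspace is shown to be a submodule, is Mather's idea \cite{ma} (see also
\cite{ao,be}), reduced to what the plane requires. The conditions in
Lemma \ref{infty} occur in another form in \cite{fjr1}, where they are
verified differently. The differential $dv/Q_u$ is the classical adjoint
differential of a plane curve. Our count of cusps rearranges the one in
\cite{fjr1}, and the perturbation argument of Section \ref{secGC} is taken
from there.

As explained in \cite{fjr1,fjr2}, the local formulas of Gaffney and Mond
yield \eqref{nodes} only when $e=1$. In our proof $e$ enters at one place:
near infinity the roots $u$ of $Q(u,v)$ fall into groups of $e$ with the same
leading term.

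\section{General mappings}\label{secGM}

We use coordinates $(x,y)$ in the source and $(u,v)$ in the target. Let
$\OO_p$ be the ring of holomorphic germs at $p$. For functions $a,b$ put
$$\{a,b\}=a_xb_y-a_yb_x,\qquad I_p(a,b)=\dim_\C\OO_p/(a,b).$$
Thus $C$ is the zero set of $J=\{f,g\}$. The \emph{multiplicity} of $F$ at
$p$ is $m_p(F)=I_p(f-f(p),g-g(p))$.

\begin{defi}\label{normal}
A germ is a \emph{fold}, respectively a \emph{simple cusp}, if in suitable
holomorphic coordinates in the source and in the target it reads
$(x,y)\mapsto(x,y^2)$, respectively $(x,y)\mapsto(x,y^3+xy)$.
\end{defi}

In these coordinates $J$ is a unit times $y$, respectively $x+3y^2$, so
$dJ\ne0$. A fold embeds its critical curve. A simple cusp maps it bijectively
onto the ordinary cusp $(-3y^2,-2y^3)$. We recall Whitney's criterion
\cite{wh}, together with the usual proof by preparation.

\begin{lem}\label{whitney}
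Consider a germ $(v,z)\mapsto(\phi(v,z),v)$ at the origin, where $\phi(0,z)$
vanishes to order $m$. If $m=2$, it is a fold. If $m=3$ and $1$,
$\phi_v(0,z)$ are linearly independent modulo $z^2$, it is a simple cusp.
\end{lem}

\begin{proof}
The germ is the projection of the surface $u=\phi(v,z)$ to the $(u,v)$-plane.
Let $m=3$. By the Weierstrass preparation theorem,
$$\phi-u=E\cdot(Z^3+\alpha Z-\beta),\qquad Z=z+\gamma,$$
where $E$ is a unit and $\alpha,\beta,\gamma$ are functions of $(u,v)$
vanishing at $0$. Differentiating at $u=v=0$ we get
$-1\equiv E(\alpha_uz-\beta_u)$ and $\phi_v\equiv E(\alpha_vz-\beta_v)$
modulo $z^2$. Hence $(\alpha,\beta)$ are coordinates in the target, and the
germ is $(\alpha,Z)\mapsto(\alpha,Z^3+\alpha Z)$. For $m=2$ we have
$\phi-u=E\cdot(Z^2-\beta)$ with $\beta_u(0)\ne0$, and in the target
coordinates $(v,\beta)$ the germ is $(v,Z)\mapsto(v,Z^2)$.
\end{proof}

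The next lemma says that whatever occurs in a fibre of a general mapping
survives small perturbations.

\begin{lem}\label{persist}
A general $F\in\Omega$ has finite fibres, has rank at least one everywhere,
and has the following property. Let $p_1,\dots,p_r$ be distinct points of one
fibre, and let $H:\C^2\to\C^2$ be an affine mapping. Then there are
holomorphic arcs $p_i(s)$ with $p_i(0)=p_i$ such that, for small $s$, the
points $p_i(s)$ lie in one fibre of $F+sH$ and
$m_{p_i(s)}(F+sH)\ge m_{p_i}(F)$.
\end{lem}

\begin{proof}
The leading forms of $f$ and $g$ are coprime for general $F$. By B\'ezout's
theorem every fibre is then finite, of total multiplicity $d_1d_2$. The pairs
$(F,p)$ with $d_pF=0$ have codimension $4$ in $\Omega\times\C^2$, so they do
not dominate $\Omega$.

For each of the finitely many sequences of positive integers $m_1,\dots,m_r$
with sum at most $d_1d_2$, consider the set of all $(F,p_1,\dots,p_r)$ such
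that the $p_i$ are distinct, lie in one fibre of $F$, and satisfy
$m_{p_i}(F)\ge m_i$. This set is constructible. Indeed, an ideal
$I\subset\OO_p$ has colength at least $m$ if and only if $I+\mathfrak m_p^m$
does, and this is a rank condition on Taylor coefficients. Split each of
these sets into finitely many smooth varieties $Y$. By the algebraic Sard
theorem, a general $F$ is a regular value of all the projections
$Y\to\Omega$. So there is a local holomorphic section through every point
of $Y$ over $F$, and we restrict it to the line $F+sH$.
\end{proof}

\begin{theo}\label{types}
Let $F\in\Omega$ be general and let $w\in\Delta$. Then $C\cap F^{-1}(w)$
consists of one fold, or of one simple cusp, or of two folds whose critical
curves have transversal images.
\end{theo}

\begin{proof}
Let $C\cap F^{-1}(w)=\{p_1,\dots,p_r\}$ and $m_i=m_{p_i}(F)\ge2$. We use only
the properties in Lemma \ref{persist}, and these are preserved by affine
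changes of coordinates in the target. So we may assume that $w=0$ and that
$dg\ne0$ at every $p_i$. Complete $g$ to coordinates $(g,z)$ centred at $p_i$
and write $f=\phi_i(g,z)$. Then $\phi_i(0,z)$ has order $m_i$. Put
$$A=\prod_{i=1}^r\OO_{p_i}/(g,z^{m_i-1}),\qquad
\lambda=\big(\partial_v\phi_i(0,z)\big)_{i=1}^r\in A.$$
We claim that $1$ and $\lambda$ span $A$ over $\C$.

Take an affine mapping $H=(h,k)$ and arcs $p_i(s)$ as in
Lemma \ref{persist}. Let $(u(s),v(s))$ be their common image under $F+sH$.
Near $p_i$ we can write
$$f+sh=\Phi_i(s,g+sk,z)$$
with $\Phi_i(s,v,z)$ holomorphic. At $s=0$ we have $\Phi_i=\phi_i$ and
$\partial_s\Phi_i=h-k\,\partial_v\phi_i$. The condition on multiplicities
says that
$$\Phi_i(s,v(s),z)-u(s)\quad\text{is divisible by}\quad
\big(z-z(p_i(s))\big)^{m_i}.$$
Hence the derivative of this function with respect to $s$, at $s=0$, is
divisible by $z^{m_i-1}$. In other words,
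$$h-k\lambda=u'(0)-v'(0)\lambda\quad\text{in }A.$$
As $h$ and $k$ are arbitrary affine functions, the space $\C+\C\lambda$
contains $x$, $y$, $x\lambda$ and $y\lambda$. It is therefore a
$\C[x,y]$-submodule of $A$ containing $1$. By the Chinese remainder theorem
$\C[x,y]\to A$ is onto, and the claim follows.

Thus $\sum(m_i-1)=\dim A\le2$, and we apply Lemma \ref{whitney}. If
$\dim A=1$, we have one fold. If $\dim A=2$, then $1$ and $\lambda$ are
independent, and there are two cases. If $r=1$ and $m_1=3$, we have a simple
cusp. If $r=2$ and $m_1=m_2=2$, we have two folds with
$\lambda(p_1)\ne\lambda(p_2)$. The images of their critical curves are
tangent to the vectors $(\lambda(p_i),1)$, so they are transversal.
\end{proof}

\section{The critical curve}\label{secCC}

Write $f=f_0+f_1+\cdots$ and $g=g_0+g_1+\cdots$, where $f_j$ and $g_j$ are
forms of degrees $d_1-j$ and $d_2-j$. The part of degree $D$ of $J$ is
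$J_0=\{f_0,g_0\}$. Let $\overline C\subset\PP^2$ be the projective curve
defined by $J$, and let $L_\infty$ be the line at infinity. We need one lemma
at infinity and one in the affine plane.

\begin{lem}\label{infty}
For general $F\in\Omega$ the curve $\overline C$ has degree $D$ and meets
$L_\infty$ transversally in $D$ smooth points $P_1,\dots,P_D$. At $P_i$ it
has a local parameter $t$ in which
\begin{equation}\label{laurent}
g=t^{-d_2},\qquad f=\varphi_i(t)=t^{-d_1}(a_i+b_it+\cdots).
\end{equation}
Here $a_ib_i\ne0$, and the numbers $a_1^{d_2},\dots,a_D^{d_2}$ are distinct.
\end{lem}

\begin{proof}
Consider the rational function $R=f^{d_2}/g^{d_1}$ on $\PP^2$. Its
restriction to $L_\infty$ is $R_0=f_0^{d_2}/g_0^{d_1}$. We show that for
general $F$:
\begin{enumerate}
\item $J_0$ has $D$ simple zeros $P_i\in L_\infty$, and $f_0g_0$ vanishes at
none of them;
\item the values $R(P_i)$ are distinct;
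\item $R|_{\overline C}$ has non-zero derivative at each $P_i$.
\end{enumerate}
This is enough. By (1), $\overline C$ is smooth and transversal to $L_\infty$
at $P_i$, and $f,g$ have poles of orders $d_1,d_2$ there. This gives
\eqref{laurent} with $a_i\ne0$. Then $R=(a_i+b_it+\cdots)^{d_2}$ on
$\overline C$, so (2) and (3) give the rest.

The three conditions are constructible, so it suffices to achieve them by
arbitrarily small changes of a given mapping. First make $f_0g_0$ squarefree.
Then $df_0$ and $dg_0$ have no zeros outside the origin.

(1) The forms $\{h,g_0\}$, where $h$ runs over the forms of degree $d_1$,
have no common zero on $L_\infty$, as one sees by taking for $h$ powers of
linear forms. By Bertini's theorem a small change of $f_0$ makes the zeros of
$J_0$ simple. At a vector representing $P_i$ we have $df_0=\kappa\,dg_0$ with
$\kappa\ne0$, and Euler's identity gives $d_1f_0=\kappa d_2g_0$. Since $f_0$
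and $g_0$ are coprime, neither vanishes there. The same two equalities give
$d_2\,df_0/f_0=d_1\,dg_0/g_0$, that is,
\begin{equation}\label{crit}
P_i\text{ is a critical point of }R_0.
\end{equation}

(2) Replace $f_0$ by $f_0+sh$, with $h$ a form of degree $d_1$. The points
$P_i$ and the values $R(P_i)$ depend holomorphically on $s$. By \eqref{crit}
the motion of $P_i$ does not affect the value to first order, so the
logarithmic derivative of $R(P_i)$ at $s=0$ is $d_2(h/f_0)(P_i)$. These $D$
numbers are distinct for general $h$, because for $i\ne j$ some $h$ vanishes
at $P_i$ and not at $P_j$. Hence (2) holds for small $s\ne0$.

(3) If the vector $p$ represents $P_i$, then
$$R(p/\tau)=R_0(p)\left(1+\Big(d_2\frac{f_1(p)}{f_0(p)}
-d_1\frac{g_1(p)}{g_0(p)}\Big)\tau+\cdots\right).$$
A small change of $f_1$ makes the coefficient of $\tau$ non-zero for all $i$,
and it does not affect (1) and (2). Then $dR\ne0$ at $P_i$. By \eqref{crit}
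its kernel is the direction of $L_\infty$, to which $\overline C$ is
transversal.
\end{proof}

The second lemma is an elementary case of the local count of cusps in
\cite{gm1}. Note that it allows $g$ to have degenerate critical points.

\begin{lem}\label{local}
Let $(f,g)$ be a germ with a fold or a simple cusp at $p$, and put
$\varepsilon_p=0$ or $\varepsilon_p=1$ accordingly. Then
$$I_p(J,\{J,g\})=\ord_p(dg|_C)=I_p(g_x,g_y)+\varepsilon_p.$$
\end{lem}

\begin{proof}
The first equality holds because $\{J,\cdot\}$ is a non-vanishing vector
field tangent to $C$. The second does not depend on the coordinates in the
source, so we take those of Definition \ref{normal}. In them $g_y$ vanishes
on $C$, that is, $g_y\in(J)$. Since also $J\in(g_x,g_y)$, we get
$(g_x,g_y)=(g_x,J)$, and so $I_p(g_x,g_y)=\ord_p(g_x|_C)$. Finally
$dg=g_x\,dx$ on $C$, and $dx$ has order $0$ on the curve $y=0$ and order $1$
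on the curve $x=-3y^2$.
\end{proof}

\begin{theo}\label{thmC}
For general $F\in\Omega$ the curve $C$ is smooth and connected. It is a
compact Riemann surface of genus $\frac12(D-1)(D-2)$ with $D$ points removed.
The number of simple cusps of $F$ is
$$c(F)=D^2-2D+d_1d_2-1=d_1^2+d_2^2+3d_1d_2-6d_1-6d_2+7.$$
\end{theo}

\begin{proof}
By Theorem \ref{types} and Lemma \ref{infty}, $\overline C$ is a smooth plane
curve of degree $D$ with $D$ points at infinity. Such a curve is connected of
genus $\frac12(D-1)(D-2)$, so the divisor of every non-zero meromorphic
differential on it has degree $D(D-3)$.

We apply this to $dg$. By \eqref{laurent} it has a pole of order $d_2+1$ at
each $P_i$. The common zeros of $g_x$ and $g_y$ all lie on $C$. As $g_0$ is
squarefree, none is at infinity, so their total multiplicity is $(d_2-1)^2$.
By Lemma \ref{local},
$$c(F)+(d_2-1)^2-D(d_2+1)=D(D-3),$$
and this is the stated formula.
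\end{proof}

\section{The discriminant}\label{secD}

Throughout this section $F$ is general. By \eqref{laurent} the function
$g:C\to\C$ is proper of degree $d_2D$. Put
$$Q(u,v)=\prod_{p\in C,\ g(p)=v}\big(u-f(p)\big),$$
where the points are repeated according to their multiplicity. The
coefficients of the powers of $u$ are entire functions of $v$ of polynomial
growth, so $Q$ is a polynomial. Its zero set is $\Delta$.

\begin{lem}\label{bir}
The singularities of $\Delta$ are nodes and exactly $c(F)$ ordinary cusps.
The mapping $F:C\to\Delta$ is birational, and $Q$ is a reduced equation
of $\Delta$.
\end{lem}

\begin{proof}
Since $F|_C$ is proper, the germ of $\Delta$ at $w$ is the union of the
images of the germs of $C$ at the points of $C\cap F^{-1}(w)$. In the three
cases of Theorem \ref{types} it is smooth, an ordinary cusp, and a node,
respectively. Only the finitely many nodes have more than one preimage in
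$C$, so $F|_C$ is birational. For the same reason $Q(\cdot,v)$ has simple
roots for all but finitely many $v$. Being monic in $u$, the polynomial $Q$
is reduced.
\end{proof}

The nodes will be counted by the following meromorphic differential
on $\overline C$:
$$\omega=\frac{dg}{Q_u(f,g)}.$$

\begin{lem}\label{omega}
\begin{enumerate}
\item The differential $\omega$ has a double pole at each cusp of $F$ and a
simple pole at both preimages of each node. It has no other zeros or poles
on $C$.
\item At each $P_i$ it has order $d_1d_2D-d_1-d_2-e$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The differential $\omega$ is the pull-back of $dv/Q_u=-du/Q_v$, the
residue of $du\wedge dv/Q$ along $\Delta$. A change of local coordinates, or
of the reduced local equation, multiplies this residue by a unit. So it is
enough to look at three models. For $Q=u$ we get $dv$. For $Q=uv$ we get
$dv/v$ and $-du/u$ on the two branches. For $Q=u^2-v^3$, parametrized by
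$(t^3,t^2)$, we get $dt/t^2$.

(2) By \eqref{laurent}, for small $t\ne0$ the roots of $Q(\cdot,t^{-d_2})$
are the numbers $\varphi_j(\zeta t)$, where $1\le j\le D$ and
$\zeta^{d_2}=1$. Hence near $P_i$
$$Q_u(f,g)=\prod_{(j,\zeta)\ne(i,1)}
\big(\varphi_i(t)-\varphi_j(\zeta t)\big).$$
There are $d_2D-1$ factors, and
$$\varphi_i(t)-\varphi_j(\zeta t)=t^{-d_1}\big((a_i-\zeta^{-d_1}a_j)
+(b_i-\zeta^{1-d_1}b_j)\,t+\cdots\big).$$
Since the numbers $a_j^{d_2}$ are distinct and non-zero, the first
coefficient vanishes exactly when $j=i$ and $\zeta^{d_1}=1$, that is, when
$j=i$ and $\zeta^e=1$. This happens for $e-1$ factors, and for these the
second coefficient is $b_i(1-\zeta)\ne0$. So $Q_u(f,g)$ has a pole of order
$d_1(d_2D-1)-(e-1)$. Subtracting the order $d_2+1$ of the pole of $dg$
gives (2).
\end{proof}

\begin{theo}\label{thmD}
For general $F\in\Omega$ the discriminant is birational to $C$, and its
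singularities are $c(F)$ ordinary cusps and
$$n(F)=\tfrac12\left[(d_1d_2-4)(D^2-2)-(e-5)D-6\right]$$
nodes.
\end{theo}

\begin{proof}
By Lemma \ref{bir} it remains to find $n(F)$. The divisor of $\omega$ has
degree $D(D-3)$, so Lemma \ref{omega} gives
$$D(d_1d_2D-d_1-d_2-e)-2c(F)-2n(F)=D(D-3).$$
As $d_1+d_2=D+2$, this reads
\begin{equation}\label{sum}
2c(F)+2n(F)=(d_1d_2-2)D^2-(e-1)D.
\end{equation}
Now insert $c(F)=D^2-2D+d_1d_2-1$.
\end{proof}

\begin{theo}\label{thmInf}
For general $F\in\Omega$ the projective closure $\overline\Delta$ has degree
$d_1D$. If $d_1=d_2$, it has $D$ points at infinity; they are smooth, and at
each of them the line at infinity is tangent with multiplicity $d_1$. If
$d_1>d_2$, it has one point $P$ at infinity, with $D$ branches and with
$$\delta_P=\tfrac12d_1(d_1-d_2)D^2+\tfrac12(-2d_1+d_2+e)D.$$
\end{theo}

\begin{proof}
By Lemma \ref{bir} the mapping $(f:g:1):\overline C\to\overline\Delta$ is the
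normalization. So $\overline\Delta$ has $D$ branches at infinity, and by
\eqref{laurent} they are
$$t\mapsto\big(a_i+b_it+\cdots\,:\,t^{d_1-d_2}\,:\,t^{d_1}\big).$$
Each meets the line at infinity with multiplicity $d_1$, whence
$\deg\overline\Delta=d_1D$. If $d_1=d_2$, their centres $(a_i:1:0)$ are
distinct, and they are smooth because $b_i\ne0$.

If $d_1>d_2$, all the branches are centred at $P=(1:0:0)$. An irreducible
plane curve of degree $N$ has geometric genus
$\frac12(N-1)(N-2)-\sum\delta_w$, the sum being over its singular points
\cite[\S10]{mil}. Nodes and ordinary cusps have $\delta_w=1$. Hence, by
\eqref{sum},
\begin{align*}
2\delta_P&=(d_1D-1)(d_1D-2)-(D-1)(D-2)-(d_1d_2-2)D^2+(e-1)D\\
&=d_1(d_1-d_2)D^2+(D+2-3d_1+e)D,
\end{align*}
and $D+2-3d_1=-2d_1+d_2$.
\end{proof}

\begin{re}
The point $P$ is singular whenever $D\ge2$. In the one remaining case,
$(d_1,d_2)=(2,1)$, the discriminant is a parabola and the formula gives
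$\delta_P=0$.
\end{re}

\section{Generalized cusps}\label{secGC}

We now drop the assumption that $F$ is general. The following notions were
introduced in \cite{fjr1}.

\begin{defi}
A point $a$ is a \emph{generalized cusp} of $F$ if the germ of $F$ at $a$ is
proper (that is, finite), $J$ is reduced at $a$, and the discriminant of the
germ is singular. Its \emph{index} is
$$\mu_a=I_a(J,\{J,h\})-I_a(h_x,h_y),$$
where $h=\ell\circ F$ and $\ell$ is a general linear form.
\end{defi}

In the notation of \cite{fjr1}, $h$ is the first component of $T\circ F$ for
a general $T\in GL(2)$, and $\{J,h\}$ is $J_{1,1}(T\circ F)$ up to a non-zero
constant.

\begin{theo}
If $a_1,\dots,a_r$ are distinct generalized cusps of an arbitrary
$F\in\Omega$, then
$$\sum_{i=1}^r\mu_{a_i}\le d_1^2+d_2^2+3d_1d_2-6d_1-6d_2+7.$$
\end{theo}

\begin{proof}
The mapping $F$ contracts no branch of $C$ at $a_i$. So for general $\ell$
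the function $h$ is non-constant on all these branches. Since $J$ is reduced,
the tangent vector field $\{J,\cdot\}$ does not vanish identically on any of
them, and hence neither does $\{J,h\}$. Choose disjoint closed balls $B_i$
centred at $a_i$ such that $J$ and $\{J,h\}$ have no common zero in
$B_i\setminus\{a_i\}$. Both functions lie in the ideal $(h_x,h_y)$, so $h_x$
and $h_y$ have no common zero there either.

Take a general $\tilde F\in\Omega$ close to $F$, with Jacobian $\tilde J$,
and put $\tilde h=\ell\circ\tilde F$. By Rouch\'e's theorem, a small
perturbation does not change the number of common zeros of either pair in
$B_i$, counted with multiplicity. Therefore
$$\mu_{a_i}=\sum_{p\in B_i}\Big(I_p\big(\tilde J,\{\tilde J,\tilde h\}\big)
-I_p(\tilde h_x,\tilde h_y)\Big).$$
Only critical points of $\tilde F$ contribute. After a linear change of
coordinates in the target, $\tilde h$ is the second component of $\tilde F$.
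So by Theorem \ref{types} and Lemma \ref{local} each critical point $p$
contributes $\varepsilon_p$. Thus $\mu_{a_i}$ is the number of simple cusps
of $\tilde F$ in $B_i$, which also shows that it does not depend on $\ell$.
The balls are disjoint, so the bound follows from Theorem \ref{thmC}.
\end{proof}

\end{document}
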